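# An optimal approximation problem on the unit ball: capacity and exact rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a polynomial $f$ in $d$ commuting variables, let $c_n$ be the minimum of $\|\pi f-1\|^2$ over polynomials $\pi$ of degree at most $n$. We show that if $f$ has no zeros in the open unit ball, then $c_n$ is governed by a capacity of the complex zero variety of $f$. For every such $f$ with a zero on the sphere, we deduce the exact order of $c_n$ in the Drury–Arveson space and in all Dirichlet-type spaces, in every dimension. The order is always $n^{-p}(\log n)^q(\log\log n)^r$, and the iterated logarithm already occurs for a quadratic polynomial.

## 1. Introduction

We study how well the constant $1$ can be approximated by multiples of a given polynomial. Let $\mathbb B$ be the open unit ball of $\mathbb C^d$ and $\mathbb S$ its boundary. Let $a_0=1,a_1,a_2,\dots$ be positive numbers satisfying the doubling condition
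$$C_a^{-1}\le a_l/a_k\le C_a\qquad(k\le l\le 2k+1),$$
and let $\mathcal H$ be the Hilbert space on $\mathbb B$ with reproducing kernel $\sum_k a_k\langle z,w\rangle^k$.

The choice $a_k=(k+1)^{s-1}$, $s\in\mathbb R$, gives a space $\mathcal H_s$, which is the Dirichlet-type space $\mathcal D_{d-s}$ with an equivalent norm. The values $s=0,d,d+1$ correspond to the Dirichlet, Hardy and Bergman spaces. The space $\mathcal H_1$ is the **Drury–Arveson space**, or symmetric Fock space.

For a polynomial $f$, put
$$c_n(f)=\min_{\deg\pi\le n}\|\pi f-1\|^2 .$$
The minimizer is the $n$th *optimal polynomial approximant* of $1/f$, and $f$ is *cyclic* exactly when $c_n(f)\to0$. A zero in $\mathbb B$ prevents this, so we consider **stable** polynomials, those without zeros in $\mathbb B$. If there are no zeros on $\mathbb S$ either, the Taylor polynomials of $1/f$ give exponential decay.

**Question 1:** *Which feature of $f$ determines the size of $c_n(f)$?*

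**Question 2:** *If $f$ vanishes somewhere on $\mathbb S$, what is the exact order of $c_n(f)$?*

For a closed set $Z\subset\mathbb C^d$, define
$$\operatorname{cap}_n(Z)^{-1}=\inf_\mu\iint\sum_{k=0}^n a_k|\langle z,w\rangle|^k\,d\mu(z)\,d\mu(w),$$
where $\mu$ ranges over compactly supported probability measures on $Z$. Write $Z(f)$ for the zero set of $f$ in all of $\mathbb C^d$.

**Theorem 1.1.** *Let $f$ be a stable polynomial of degree $m\ge1$. For every $n\ge1$,*
$$\operatorname{cap}_{n+m}(Z(f))\le c_n(f)\qquad\text{and}\qquad c_{64m^3n}(f)\le C\operatorname{cap}_n(Z(f)),$$
*where $C$ depends only on $d$, $m$ and $C_a$.*

Let $\mathbb P$ be the projective space of complex lines through $0$ in $\mathbb C^d$. Let $X_t\subset\mathbb P$ consist of the lines containing a zero of $f$ of norm at most $1+t$. Define a Hausdorff content by
$$\mathcal M_s(t)=\inf\Big\{\sum_i r_i^{2s}: X_t\text{ is covered by balls of radii }r_i\ge\sqrt t\Big\}.$$

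**Theorem 1.2.** *Let $f$ be stable, and suppose $Z(f)\cap\mathbb S$ is nonempty, of real dimension $\Delta$. In $\mathcal H_s$, as $n\to\infty$:*

1. *If $\Delta>2s$, then $c_n(f)\asymp1$.*
2. *If $\Delta=2s$, then $c_n(f)\asymp1/\log n$.*
3. *If $\Delta<2s$, then*
$$c_n(f)\asymp n^{-p}(\log n)^q(\log\log n)^r,\qquad p=\lim_{t\to0}\frac{\log\mathcal M_s(t)}{\log t}>0 .$$
*Here $p\in\mathbb Q+s\mathbb Q$, $q\in\mathbb Z\cup(p+\mathbb Z)$ and $r\in\{0,1,p,p+1\}$, with $r=0$ unless $2s$ is an integer.*

For example, $f=1-z_d-\frac12(z_1^2+\dots+z_{d-1}^2)$ has a single zero on the closed ball. In the Drury–Arveson space its rates are as follows.

| | $d=1$ | $d=2$ | $d=3$ | $d\ge4$ |
|---|---|---|---|---|
| $c_n(f)\asymp$ | $n^{-1}$ | $n^{-3/4}$ | $\dfrac{\sqrt{\log\log n}}{\sqrt n\,\log n}$ | $\sqrt{\dfrac{\log n}{n}}$ |

Our starting point is the work of Arora, Augat, Jury and Sargent [3] in the full Fock space. They bound $c_n$ by a negative power of $n$ for every free polynomial that is nonsingular in the row ball. They ask for the sharp power, and whether one power serves for all such polynomials. Theorem 1.2 and Section 4.4 answer the corresponding questions in the symmetric Fock space. We make no claim about sharp rates in the full Fock space.

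In one variable, sharp rates are due to Bénéteau, Condori, Liaw, Seco and Sola [4]. On the ball, the exact rates we know of concern special polynomials, such as $1-j^{j/2}z_1\cdots z_j$, for which the problem reduces to one variable [12, 13, 16].

Even the qualitative problem was settled only recently. Kosiński and Vavitsas [9] characterized the cyclic polynomials for $d=2$, and Aleman, Perfekt, Richter, Sundberg and Sunkes [2] studied the Drury–Arveson case. Vavitsas and Zarvalis [17] proved the necessity of the dimension condition $\Delta\le2s$. Sampat [11] proved its sufficiency in every dimension, as part of a theorem on polyballs. Theorem 1.2 contains this characterization for the ball, with an independent proof. The table shows that the boundary zero set, which decides cyclicity, does not decide the rate.

The first inequality of Theorem 1.1 is a finite-degree form of the duality argument of Brown and Shields [6]; see [7] for boundary capacity in the Drury–Arveson space. The substance is the second inequality. It turns a positive potential into a polynomial that equals $1$ modulo $f$. The construction borrows the idea of smooth truncation of potentials [1, Chapter 3], and carries it out one frequency band at a time. Theorem 1.2 also uses Valette's work on Lipschitz geometry [14, 15].

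### 1.1. Reader's Guide

Section 2 collects the tools. Section 3 proves Theorem 1.1, using only Lemmas 2.1, 2.2 and 2.4. Section 4 evaluates the capacity and proves Theorem 1.2. It ends with consequences for matrix and free polynomials, examples, and questions.

## 2. Preliminaries

### 2.1. The spaces and projective space

Let $\sigma$ be normalized measure on $\mathbb S$, and let $\|\cdot\|_2$ be the $L^2(\sigma)$ norm. If $g=\sum g_k$ is the homogeneous expansion of $g$, then
$$\|g\|^2=\sum_k a_k^{-1}\binom{k+d-1}{d-1}\|g_k\|_2^2. \tag{2.1}$$
The *spectrum* of $g$ is $\{k:g_k\ne0\}$.

The monomials are orthogonal, and their norms in $\mathcal H$ do not depend on $d$. Hence adding unused variables does not change $c_n(f)$. It can only increase $\operatorname{cap}_n(Z(f))$. For $d=1$ the argument of Section 3 applies as written, with $\mathbb P$ a single point.

We identify functions on $\mathbb P$ with circle-invariant functions on $\mathbb S$, and use the metric
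$$\delta(x,y)=(1-|\langle x,y\rangle|^2)^{1/2}.$$
A ball of radius $t\le1$ has measure $t^D$, where $D=2d-2$.

On $\mathbb P$, or on a bounded subset of $\mathbb R^D$, say that a kernel $G$ has *scale* $t\le 1$ if
$$c\,\mathbf 1_{\{\operatorname{dist}(x,y)\le ct\}}\le G(x,y)\le Ce^{-c\operatorname{dist}(x,y)/t}.$$

**Lemma 2.1.** *Let $G$ have scale $t$. Partition the ambient space into Borel sets $Q$ of diameter $\lesssim t$ and measure $\asymp t^D$. Then, for positive measures $\nu$,*
$$\iint G\,d\nu\,d\nu\asymp\sum_Q\nu(Q)^2 .$$

*Proof.* For the lower bound, split each $Q$ into boundedly many sets of diameter at most $ct$ and use Cauchy–Schwarz. For the upper bound, use $2\nu(Q)\nu(Q')\le\nu(Q)^2+\nu(Q')^2$ together with $\sum_{Q'}e^{-c\operatorname{dist}(Q,Q')/t}\lesssim1$. ∎

### 2.2. Slices of a stable polynomial

Fix a stable $f$ of degree $m$, normalized by $f(0)=1$. Write
$$f(\lambda z)=\prod_{i=1}^m(1-\lambda\alpha_i(z)).$$
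A homogeneous symmetric polynomial in the $\alpha_i(z)$ is a homogeneous polynomial in $z$ of the same degree. Stability gives $|\alpha_i(z)|\le|z|$. For $\zeta\in\mathbb S$, put
$$\rho(\zeta)=\max_i|\alpha_i(\zeta)|,\qquad\varphi=1-\rho .$$
These are continuous semialgebraic functions from $\mathbb P$ to $[0,1]$. If $\rho(x)>0$, the smallest zero on the line $x$ has norm $1/\rho(x)$.

For $N\ge1$, define
$$\Psi_N(\alpha)=\frac1N\sum_{k=N}^{2N-1}\alpha^k,\qquad h_N(z)=1-\prod_{i=1}^m\bigl(1-\Psi_N(\alpha_i(z))\bigr).$$

**Lemma 2.2.** *With constants depending only on $m$:*

(a) *$h_N$ is a polynomial with spectrum in $[N,2mN]$, and $h_N\equiv1\pmod f$.*

(b) *$\int_{\mathbb T}|h_N(\lambda\zeta)|^2\,|d\lambda|\lesssim N^{-1}\rho(\zeta)^{2N}$ for $\zeta\in\mathbb S$.*

(c) *If $N_{j+1}\ge2N_j$ for all $j$, then $\prod_j\max(1,|h_{N_j}|)\le C_0$ on $\mathbb S$.*

*Proof.* Part (a) follows from symmetry, since $1-\alpha$ divides $1-\Psi_N(\alpha)$.

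On $\mathbb S$, telescoping gives $|h_N|\le2^{m-1}\sum_i|\Psi_N(\alpha_i)|$. Parseval's identity then gives (b).

For $|\alpha|\le1$ we have $|\Psi_N(\alpha)|\le2/(N|1-\alpha|)$ and $|1-\Psi_N(\alpha)|\le2N|1-\alpha|$. Put $t=\min_i|1-\alpha_i(\zeta)|$. If $t=0$, then $h_N(\zeta)=1$. Otherwise
$$|h_N(\zeta)|\le\min\Big(\frac{m2^m}{Nt},\ 1+2^mNt\Big).$$
Only indices with $N_jt<m2^m$ contribute to the product in (c). The sum of $N_jt$ over these indices is at most $m2^{m+1}$. ∎

**Lemma 2.3.** *For $x,y\in\mathbb P$, $\ \varphi(y)\lesssim\varphi(x)+\delta(x,y)^2$.*

*Proof.* Put $t=\varphi(x)+\delta(x,y)^2$. We may assume $0<t<1/2$. The function
$$H(z)=m-\frac{\sum_j z_j\partial_jf(z)}{f(z)}=\sum_i\frac1{1-\alpha_i(z)}$$
is holomorphic in $\mathbb B$, and each summand on the right has positive real part.

Choose unit representatives $\zeta,\eta$ of $x,y$ with $\alpha_1(\zeta)=\rho(x)$ and $\langle\zeta,\eta\rangle\ge0$. Put $z=(1-t)\zeta$ and $w=(1-t)\eta$. Since $|1-\langle z,w\rangle|\le3t$, these points are at bounded hyperbolic distance. Harnack's inequality gives
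$$\frac1{2t}\le\operatorname{Re}H(z)\lesssim\operatorname{Re}H(w)\le\frac m{\varphi(y)}.\qquad∎$$

### 2.3. Toeplitz operators with invariant symbols

For a bounded function $\theta$ on $\mathbb P$, let $T_\theta v$ be the Szegő projection of $\theta v$. This operator commutes with the circle action, so it maps homogeneous polynomials of degree $k$ to homogeneous polynomials of degree $k$. Also $\|T_\theta v\|_2\le\|\theta v\|_2$. We need a standard kind of localization estimate.

**Lemma 2.4.** *There is $C_1=C_1(d,L)\ge1$ such that, if $v$ has spectrum in $[N,LN]$ and $\zeta\in\mathbb S$, then*
$$|T_\theta v(\zeta)-\theta(\zeta)v(\zeta)|\le C_1\sup_{\eta\in\mathbb S}|\theta(\eta)-\theta(\zeta)|\,|v(\eta)|\,e^{-2\sqrt N\delta(\zeta,\eta)} .$$

*Proof.* Choose a smooth $\phi$ supported in $[1/2,2L]$ and equal to $1$ on $[1,L]$. Put
$$S(w)=\sum_k\phi(k/N)\binom{k+d-1}{d-1}w^k .$$
The difference to be estimated equals
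$$\int S(\langle\zeta,\eta\rangle)\,(\theta(\eta)-\theta(\zeta))\,v(\eta)\,d\sigma(\eta).$$

Two summations by parts give $|S(\lambda)|\lesssim N^d(1+N|1-\lambda|)^{-2}$ on $\mathbb T$. Since $S$ vanishes to order at least $N/2$ at $0$, monotonicity of integral means gives
$$\int_{\mathbb T}|S(t\lambda)|\,|d\lambda|\lesssim N^{d-1}t^{N/2}\qquad(0\le t\le1).$$
Integrating first over circles, we obtain
$$\int|S(\langle\zeta,\eta\rangle)|e^{2\sqrt N\delta}\,d\sigma(\eta)\lesssim N^{d-1}\int e^{-N\delta^2/4+2\sqrt N\delta}\,d\sigma(\eta)\lesssim1.\qquad∎$$

### 2.4. Lipschitz coordinates

Here "subanalytic" means globally subanalytic, which includes semialgebraic. We use two results of Valette [14], also recalled in the section on Lipschitz retractions in [15].

**(V1)** A nowhere dense subanalytic subset of $\mathbb R^D$ can be mapped, by a subanalytic bi-Lipschitz homeomorphism of $\mathbb R^D$, into the union of the graphs of finitely many subanalytic Lipschitz functions $\eta_1\le\dots\le\eta_b$ on $\mathbb R^{D-1}$.

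**(V2)** The domain of a nonnegative subanalytic function has a finite subanalytic partition such that, on each piece, the function is comparable to a product of rational powers of distances to subanalytic sets.

Call a function of $y\in(0,\infty)^D$ *tame* on a set if it is comparable there to $2^{-\ell(u)}$. Here $u_i=-\log_2y_i$, and $\ell$ is built from rational linear forms by finitely many sums, maxima and minima. Thus $\ell$ is Lipschitz and positively homogeneous. The proof of the next lemma follows the cell constructions of [14, 15].

**Lemma 2.5.** *Let finitely many nonnegative subanalytic functions $\psi$ be given on a bounded subanalytic set $Y\subset\mathbb R^D$. Up to a nowhere dense set, $Y$ is a finite union of subsets $\Phi(W)$, where $\Phi$ is a bi-Lipschitz homeomorphism of $\mathbb R^D$,*
$$W=\{y:0<y_i<w_i(y_1,\dots,y_{i-1}),\ 1\le i\le D\},$$
*the $w_i$ are tame, and each $\psi\circ\Phi$ is tame or identically zero on $W$.*

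*Proof.* We induct on $D$, the case $D=0$ being trivial. By (V2), partition $Y$ so that on each piece each $\psi$ is either zero or comparable to a product of powers of positive distances to sets $E$. We may replace each $E$ by its boundary. Apply (V1) to the union of these boundaries and the boundaries of the pieces.

Off the graphs, each piece is now a finite union of bands
$$\{(x,y):x\in Y',\ \eta_i(x)<y<\eta_{i+1}(x)\},$$
with $Y'$ bounded and subanalytic and $\eta_i<\eta_{i+1}$ on $Y'$. Cut each band in half. On the lower half use the bi-Lipschitz shear $y=\eta_i(x)+t$, where
$$0<t<w(x):=\tfrac12(\eta_{i+1}(x)-\eta_i(x)).$$
The upper half is treated symmetrically.

The distance from $(x,\eta_i(x)+t)$ to a nonempty subset of the graph of $\eta_l$, with projection $E'\subset\mathbb R^{D-1}$, is comparable to
$$t+|\eta_i(x)-\eta_l(x)|+\operatorname{dist}(x,E').$$
So the distance to each $E$ is comparable to $\max(t,\psi_E(x))$ for a nonnegative subanalytic function $\psi_E$. Apply the induction hypothesis on $Y'$ to $w$ and the $\psi_E$. Maxima, products and rational powers of tame functions are tame, which finishes the proof. ∎

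## 3. Proof of Theorem 1.1

In this section constants depend only on $d,m,C_a$. Put
$$L=4m,\qquad N_j=L^j,\qquad\gamma=L^{-1/2}\le\tfrac12,\qquad\omega_j=N_j^{d-2}/a_{N_j}.$$
Doubling gives $\omega_{j+1}\le C_2^2\omega_j$ for some constant $C_2$. By (2.1),
$$\|g\|^2\asymp N_j\omega_j\|g\|_2^2\quad\text{if $g$ has spectrum in }[N_j,N_{j+1}). \tag{3.1}$$

Fix an integer $M\ge1$ with $C_2\gamma^{M/2}\le1/2$, and put
$$\varepsilon=\frac1{2(M+1)C_0C_1}.$$
Call a positive function $b$ on $\mathbb P$ *$j$-slow* if $\log b$ is Lipschitz with constant $\varepsilon\sqrt{N_j}$.

The proof has two steps. The following lemma builds an approximant from a sum of slow functions. We then obtain such a sum from an equilibrium measure.

**Lemma 3.1.** *Let $b_j$ be $j$-slow for $0\le j\le J$, and put $U=\sum_jb_j$. Then*
$$c_{N_{J+3}}(f)\lesssim\sum_{j=0}^J\omega_j\|b_j\|_2^2+\omega_J\int_{\{U<1\}}\rho^{2N_{J+2}}\,d\sigma .$$

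*Proof.* Replacing $b_j$ by $\min(b_j,1)$ preserves slowness and the set $\{U<1\}$, so assume $b_j\le1$.

**Majorants.** Define
$$U_j=\sum_{i\le j}b_i,\qquad o_j=\sum_{i\le j}\gamma^{j-i}b_i,\qquad\tilde b_j=\sum_{i\le j}\gamma^{M(j-i)/2}b_i,$$
$$\beta_j=\max(1-U_j,o_j),\qquad B_j=\beta_j^M .$$
Thus $B_{-1}=1$ and $0<\beta_j\le2$. The function $\tilde b_j$ is $j$-slow. By the choice of $M$ and Young's inequality for sequences,
$$\sum_{j\le J}\omega_j\|\tilde b_j\|_2^2\le4\sum_{j\le J}\omega_j\|b_j\|_2^2. \tag{3.2}$$

The function $\beta_j$ is also $j$-slow. Indeed, with $t=\varepsilon\sqrt{N_j}\,\delta(x,y)$, convexity gives
$$|b_i(y)-b_i(x)|\le b_i(x)(e^{\gamma^{j-i}t}-1)\le\gamma^{j-i}b_i(x)(e^t-1).$$
Hence $1-U_j(y)\le1-U_j(x)+o_j(x)(e^t-1)\le e^t\beta_j(x)$. Clearly $o_j(y)\le e^to_j(x)$ as well.

Next we claim
$$o_j^M\lesssim\tilde b_j,\qquad B_{j-1}\le\gamma^{-M}B_j,\qquad (B_{j-1}-B_j)_+\lesssim\tilde b_j. \tag{3.3}$$
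The first estimate follows from $o_j\lesssim\max_{i\le j}\gamma^{(j-i)/2}b_i$ and $b_i\le1$. The second follows from $1-U_{j-1}=1-U_j+b_j\le2\beta_j$ and $o_{j-1}\le o_j/\gamma$. For the third, if $\beta_{j-1}=1-U_{j-1}$, the difference is at most $Mb_j$. Otherwise it is at most $o_{j-1}^M\lesssim\tilde b_j$.

By (3.3), there is a constant $K$ with $(B_{j-1}/B_j)^2\le1+K\tilde b_j/B_j$. Put
$$\theta_j=(1+K\tilde b_j/B_j)^{-1}.$$
Then
$$\theta_j^{1/2}B_{j-1}\le B_j,\qquad(1-\theta_j)B_{j-1}\lesssim\tilde b_j. \tag{3.4}$$

Multiplying $t>0$ by $e^u$ changes $\theta=(1+t)^{-1}$ by at most $\theta(1-\theta)(e^{|u|}-1)$. The function $\log(\tilde b_j/B_j)$ has Lipschitz constant $(M+1)\varepsilon\sqrt{N_j}$. Using convexity again, we get
$$|\theta_j(y)-\theta_j(x)|\le\frac{\theta_j(x)(1-\theta_j(x))}{2C_0C_1}\,e^{\sqrt{N_j}\delta(x,y)}. \tag{3.5}$$

**The recursion.** Starting from $r_{-1}=1$, define polynomials
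$$v_j=h_{N_j}r_{j-1},\qquad r_j=T_{\theta_j}v_j,\qquad g_j=v_j-r_j=T_{1-\theta_j}v_j .$$
Their spectra lie in $[N_j,2m(N_0+\dots+N_j)]\subset[N_j,N_{j+1})$. Since $r_{j-1}\equiv g_j+r_j\pmod f$, the polynomial
$$g=g_0+\dots+g_J+h_{N_{J+2}}r_J$$
has the form $1-\pi f$. Its last summand has spectrum in $[N_{J+2},N_{J+3})$. So the summands are orthogonal and $\deg\pi<N_{J+3}$.

Let $\Pi_j=\prod_{i\le j}\max(1,|h_{N_i}|)$, so that $1\le\Pi_j\le C_0$ on $\mathbb S$.

**Claim:** *$|r_j|\le\Pi_jB_j$ on $\mathbb S$.*

This holds for $j=-1$. If it holds for $j-1$, then $|v_j|\le\Pi_jB_{j-1}$, and in particular
$$|v_j(\eta)|\le C_0B_{j-1}(\zeta)e^{\sqrt{N_j}\delta(\zeta,\eta)}.$$
Lemma 2.4, (3.5) and (3.4) now give
$$|r_j|\le\Pi_jB_{j-1}\theta_j\Big(1+\frac{1-\theta_j}2\Big)\le\Pi_jB_{j-1}\theta_j^{1/2}\le\Pi_jB_j .$$
This proves the claim.

**The norm.** By the claim, (3.4) and Lemma 2.2(b),
$$\|g_j\|_2^2\le\|(1-\theta_j)h_{N_j}r_{j-1}\|_2^2\lesssim\|\tilde b_jh_{N_j}\|_2^2\lesssim N_j^{-1}\|\tilde b_j\|_2^2 .$$
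Thus $\|g_j\|^2\lesssim\omega_j\|\tilde b_j\|_2^2$ by (3.1). In the same way,
$$\|h_{N_{J+2}}r_J\|^2\lesssim\omega_J\int B_J^2\rho^{2N_{J+2}}\,d\sigma .$$
On $\{U\ge1\}$ we have $B_J=o_J^M\lesssim\tilde b_J$, and elsewhere $B_J\le2^M$. Summing and using (3.2) proves the lemma. ∎

*Proof of Theorem 1.1.* Write $Z=Z(f)$. If $g=1-\pi f$ with $\deg\pi\le n$, and $\mu$ is a compactly supported probability measure on $Z$, the reproducing property gives
$$1=\Big|\int g\,d\mu\Big|^2\le\|g\|^2\iint\sum_{k\le n+m}a_k\langle z,w\rangle^k\,d\mu\,d\mu .$$
Taking absolute values inside the sum proves the first inequality.

For the second, choose $J$ with $N_J\le n<N_{J+1}$. Choose $\rho_0>0$ so small that $\omega_J\rho_0^2\le\operatorname{cap}_n(Z)$ and the compact set $Z_0=Z\cap\{|z|\le1/\rho_0\}$ is nonempty.

Let $\mu$ minimize the energy defining $\operatorname{cap}_n(Z_0)$, and let $E$ be its energy. Comparing $\mu$ with $(1-t)\mu+t\delta_z$ for small $t>0$ shows that its potential is at least $E$ at every $z\in Z_0$.

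Let $\nu_k$ be the image on $\mathbb P$ of the measure $E^{-1}|w|^k\,d\mu(w)$, and put $I_k=\iint|\langle x,y\rangle|^k\,d\nu_k\,d\nu_k$. Then
$$\sum_{k\le n}a_kI_k=E^{-1}\le\operatorname{cap}_n(Z). \tag{3.6}$$
Evaluating the potential at a smallest zero on the line $x$ gives
$$\sum_{k\le n}a_k\rho(x)^{-k}\int|\langle x,y\rangle|^k\,d\nu_k(y)\ge1\qquad\text{when }\rho(x)\ge\rho_0. \tag{3.7}$$

Split $\{0,\dots,n\}$ into blocks $\mathcal I_0\subset[0,N_1)$ and $\mathcal I_j\subset[N_j,N_{j+1})$ for $1\le j\le J$. For $k\in\mathcal I_j$, put
$$u_k(x)=\int e^{-\varepsilon\sqrt{N_j}\delta(x,y)}\,d\nu_k(y),\qquad b_j=12\sum_{k\in\mathcal I_j}a_ku_k .$$
Each $b_j$ is $j$-slow. For $k\in\mathcal I_j$, the kernel $|\langle x,y\rangle|^k$ has scale $N_j^{-1/2}$ and is at most $3e^{-\varepsilon\sqrt{N_j}\delta(x,y)}$. So (3.7) yields
$$\sum_j\rho^{-N_{j+1}}b_j\ge4\qquad\text{on }\{\rho\ge\rho_0\}. \tag{3.8}$$

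The triangle inequality and Lemma 2.1 give
$$\|u_k\|_2^2\lesssim N_j^{1-d}\iint e^{-\varepsilon\sqrt{N_j}\delta(y,y')/2}\,d\nu_k(y)\,d\nu_k(y')\lesssim N_j^{1-d}I_k .$$
Since $\sum_{k\in\mathcal I_j}a_k\lesssim N_ja_{N_j}$, Cauchy–Schwarz gives $\omega_j\|b_j\|_2^2\lesssim\sum_{k\in\mathcal I_j}a_kI_k$. Therefore, by (3.6),
$$\sum_j\omega_j\|b_j\|_2^2\lesssim\operatorname{cap}_n(Z). \tag{3.9}$$

It remains to bound the integral term in Lemma 3.1. The set $\{\rho<\rho_0\}$ contributes at most $\omega_J\rho_0^2\le\operatorname{cap}_n(Z)$.

Suppose $\rho\ge\rho_0$ and $U<1$. The indices with $\rho^{N_{j+1}}\ge1/2$ contribute less than $2$ to (3.8), so the other indices contribute at least $2$. Multiplying by $\rho^{N_{J+2}}$, we find
$$\rho^{N_{J+2}}\le\sum_{j\le J}2^{-L^{J+1-j}}b_j .$$
Now $\omega_J^{1/2}\le C_2^{J-j}\omega_j^{1/2}$ and $\sum_iC_2^i2^{-L^{i+1}}<\infty$. By (3.9), this set also contributes $O(\operatorname{cap}_n(Z))$. Since $N_{J+3}\le64m^3n$, the theorem follows. ∎

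## 4. Proof of Theorem 1.2

Constants may now depend on $f$ and $s$. Put $\kappa=2s$.

By adding unused variables, we may assume $D>\max(\kappa,0)$. This changes neither $c_n(f)$ nor $Z(f)\cap\mathbb S$. The new set $X_t$ contains the old one and lies within $O(\sqrt t)$ of it, so $\mathcal M_s(t)$ changes only by a bounded factor.

### 4.1. A dyadic form of the capacity

For an integer $V\ge0$ and a function $\psi\ge0$, define
$$\mathcal E_V(\mu,\psi)=\sum_{v=0}^V2^{\kappa v}\iint_{\operatorname{dist}(x,y)\le2^{-v}}e^{4^v(\psi(x)+\psi(y))}\,d\mu(x)\,d\mu(y).$$
Let $\Gamma_V(Y,\psi)^{-1}$ be its infimum over probability measures on $Y$. By Lemma 2.1,
$$\mathcal E_V(\mu,\psi)\asymp\sum_{v\le V}2^{\kappa v}\sum_{Q\in\mathcal Q_v}\Big(\int_Qe^{4^v\psi}\,d\mu\Big)^2, \tag{4.1}$$
where $\mathcal Q_v$ is a partition at scale $2^{-v}$. In $\mathbb R^D$ we use dyadic cubes. The same lemma shows that bi-Lipschitz maps preserve $\Gamma_V$ up to constants.

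Both $\Gamma_V$ and $\operatorname{cap}_n$ are monotone and subadditive in the set. For subadditivity, split the measure, discard the nonnegative cross terms, and apply Cauchy–Schwarz. The term $v=V$ in (4.1) also shows
$$\Gamma_V(Y,\psi)\lesssim2^{(D-\kappa)V}\exp\bigl(-4^V\inf_Y\psi\bigr). \tag{4.2}$$

**Lemma 4.1.** *There are $c,C>0$ such that, for large $V$ and $4^V\le n<4^{V+1}$,*
$$\Gamma_V(\mathbb P,C\varphi)\lesssim c_n(f)\lesssim\Gamma_V(\mathbb P,c\varphi).$$

*Proof.* We have $\sum_{4^{v-1}<k\le4^v}a_k\asymp2^{\kappa v}$.

A zero on the line $x$ has norm at least $e^{\varphi(x)}$. Project a measure on $Z(f)$ to $\mathbb P$ and group the degrees as above, using $k=0$ for $v=0$. This gives
$$\operatorname{cap}_{4^{V'}}(Z(f))\lesssim\Gamma_{V'}(\mathbb P,\varphi/4).$$
For fixed $V_0$ we also have $\mathcal E_V(\mu,4^{-V_0}\psi)\lesssim\mathcal E_{V-V_0}(\mu,\psi)$. Taking $4^{V_0}\ge64m^3$ and applying Theorem 1.1 proves the upper bound.

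Conversely, lift a measure on $Y=\{\varphi\le1/2\}$ to $Z(f)$ by a Borel choice of smallest zeros. The zero over $x$ has norm at most $e^{2\varphi(x)}$. Group the degrees as before, putting all $k\in(4^{V-1},4^{V+2}]$ in the last group. Lemma 2.1 gives
$$\operatorname{cap}_{n+m}(Z(f))\gtrsim\Gamma_V(Y,32\varphi).$$
By (4.2), the capacity of $\mathbb P\setminus Y$ is negligible compared with that of one point where $\varphi=0$. Theorem 1.1 now gives the lower bound. ∎

From now on $\Gamma_V=\Gamma_V(\mathbb P,\psi)$, where $\psi$ is an arbitrary fixed positive multiple of $\varphi$. We shall find its order, and the answer will not depend on the multiple.

The set $X_0=\{\varphi=0\}$ is the image of $Z(f)\cap\mathbb S$ under a finite-to-one semialgebraic map, so it has dimension $\Delta$. It therefore contains a bi-Lipschitz copy of $[0,1]^\Delta$, and it is covered by $O(2^{\Delta v})$ balls of radius $2^{-v}$ [18]. By the Łojasiewicz inequality [5, Corollary 2.6.7], $\{\varphi\le2^{-V}\}$ lies within $O(2^{-\eta V})$ of $X_0$ for some $0<\eta\le1$.

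For a lower bound, test (4.1) with Lebesgue measure on the cube. For an upper bound, use these coverings and Cauchy–Schwarz on $\{\varphi\le2^{-V}\}$, and (4.2) on its complement. We get
$$\Big(\sum_{v\le V}2^{(\kappa-\Delta)v}\Big)^{-1}\lesssim\Gamma_V\lesssim\Big(\sum_{v\le\eta V}2^{(\kappa-\Delta)v}\Big)^{-1}. \tag{4.3}$$
This proves parts (1) and (2) of the theorem.

### 4.2. Reduction to boxes

Assume now that $\kappa>\Delta$. Write $\kappa=k+\vartheta$ with $k$ an integer and $0\le\vartheta<1$. We consider vectors
$$\xi=(u_1,\dots,u_{k+1},\tau),\qquad0\le u_1\le\dots\le u_{k+1}\le\tau .$$

**Lemma 4.2.** *There are finitely many pairs $(\Phi,K)$ with the following properties. Each $\Phi:\mathbb R^D\to\mathbb P$ is bi-Lipschitz on bounded sets. Each $K$ is a closed rational simplicial cone of vectors $\xi$, on which $u_{k+1}$ is a linear function of $(u_1,\dots,u_k,\tau)$. Moreover:*

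(a) *For each $\xi\in K$ one can choose further exponents with $u_{k+1}\le\dots\le u_D\le\tau$ such that $\varphi\circ\Phi\lesssim4^{-\tau}$ on*
$$P_\xi=\prod_{i\le D}[2^{-u_i},2^{1-u_i}].$$

(b) *For each $x\in\mathbb P$ and each $V$, there are a pair $(\Phi,K)$ and $\xi\in K$ such that $\tau\le V$, $\ 4^{-\tau}\asymp\varphi(x)+4^{-V}$, and $x\in\Phi(CP_\xi^+)$, where*
$$P_\xi^+=\prod_{i\le k}[0,2^{-u_i}]\times[0,2^{-u_{k+1}}]^{D-k}.$$

*Proof.* Apply Lemma 2.5 to $\varphi$ on the closed unit polydisk in each standard affine chart of $\mathbb P$. For a resulting set $W$, write $w_i\asymp2^{-\ell_i(u)}$ and put
$$\mathcal C=\{u:u_i\ge\ell_i(u_1,\dots,u_{i-1})\text{ for all }i\}.$$
The $\ell_i$ are Lipschitz. Choosing the coordinates of a vector $u^0$ successively large, we can therefore arrange
$$\mathcal C+u^0+[-1,1]^D\subset-\log_2W,\qquad-\log_2W+u^0\subset\mathcal C. \tag{4.4}$$
In particular $W$ has interior. Since $\Delta<D$, the function $\varphi\circ\Phi$ is not identically zero there, so $\varphi\circ\Phi\asymp4^{-\ell_0(u)}$ on $W$. Boundedness of $W$ and $\varphi$, together with homogeneity, gives $u_i\ge0$ and $\ell_0\ge0$ on $\mathcal C$.

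Absorb the diagonal scaling by $2^{-u^0}$ into $\Phi$, and consider
$$\mathcal C^*=\{(\min(u_1,\tau),\dots,\min(u_D,\tau),\tau):u\in\mathcal C,\ 0\le\tau\le\ell_0(u)\}.$$
This is a finite union of rational polyhedral cones.

By (4.4), $\varphi\circ\Phi\lesssim4^{-\tau}$ on the box with exponents $u_i$. The box with exponents $\min(u_i,\tau)$ lies within $O(2^{-\tau})$ of it. By Lemma 2.3 the same bound holds there, as required in (a).

The second inclusion in (4.4), with $\tau=\min(V,\ell_0(u))$, gives the covering required in (b) for a dense set of $x$. Compactness extends it to all $x$.

Subdivide $\mathcal C^*$ into convex cones on which the order of the $u_i$ is fixed, and permute coordinates to make them increasing. Project each cone to the variables $\xi$. For given $(u_1,\dots,u_k,\tau)$, retain only the least value of $u_{k+1}$. This keeps the largest box $P_\xi^+$, so (b) survives. What remains is a union of faces on which forgetting $u_{k+1}$ is injective. Triangulating these faces finishes the proof. ∎

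Normalize the generators $g_i$ of each $K$ by $\tau(g_i)=1$. Let $K_{\mathbb N}$ be the set of their nonnegative integer combinations. Rounding coefficients down, we may take $\xi\in K_{\mathbb N}$ in (b).

Define the nonnegative linear forms
$$\Lambda=u_1+\dots+u_k+\vartheta u_{k+1},\qquad A=\tau-u_{k+1},\qquad B=\begin{cases}u_{k+1}-u_k,&\vartheta=0,\\0,&\vartheta>0,\end{cases}$$
and the quantities
$$R=1+B,\qquad T=1+A+\log R,\qquad t=4^{V-\tau}.$$
The next lemma says that a box contributes $2^{-\Lambda}/R$ to the capacity for as long as $t\lesssim T$. Put $k^*=\lceil\kappa\rceil$.

**Lemma 4.3.** (a) *For each fixed $N>0$,*
$$\Gamma_V\lesssim\sum_K\ \sum_{\xi\in K_{\mathbb N},\ \tau\le V}\frac{2^{-\Lambda}}R\Big(1+\frac tT\Big)^{-N}.$$

(b) *There is $c_1>0$ with the following property. Let $\Xi\subset K$ be finite, with $1\le t\le\max(1,c_1T)$ on $\Xi$. Suppose the vectors $(u_1,\dots,u_{k^*})$ of distinct points of $\Xi$ are separated by a fixed positive distance. Then*
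$$\Gamma_V\gtrsim\sum_{\xi\in\Xi}2^{-\Lambda}/R .$$

*Proof.* For a box with sides $2^{-u_1}\ge\dots\ge2^{-u_D}$, put
$$\chi(v)=\kappa v-\sum_{i\le D}(v-u_i)_+ .$$
This function is concave, with maximum $\chi(u_{k+1})=\Lambda$. Before $u_{k^*}$ its slope is at least $\kappa-k^*+1>0$. After $u_{k+1}$ its slope lies in $[-D,\vartheta-1]$. If $\vartheta=0$, it is constant on $[u_k,u_{k+1}]$. Consequently
$$\sum_{v\le V}2^{\chi(v)}\asymp2^\Lambda R .$$

(a) The box $CP_\xi^+$ meets $O(2^{\kappa v-\chi(v)})$ cubes of side $2^{-v}$. Consider a probability measure on the part of this box where $\varphi\circ\Phi+4^{-V}\gtrsim4^{-\tau}$. By (4.1) and Cauchy–Schwarz, its energy is at least a constant times
$$2^\Lambda R+2^{\chi(V)}e^{ct}\gtrsim2^\Lambda R\,(1+e^{c't-CT})\gtrsim2^\Lambda R\,(1+t/T)^N .$$
Here we used $V-u_{k+1}=A+\log_4t$ and $T\ge1$. Now apply Lemma 4.2(b) and subadditivity.

(b) Let $\mu_\xi$ be the uniform measure on $P_\xi$ of mass $m_\xi=2^{-\Lambda}/R$, and let $\mu=\sum_\Xi\mu_\xi$. For $Q\in\mathcal Q_v$ we have
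$$2^{\kappa v}\mu_\xi(Q)\le m_\xi2^{\chi(v)} .$$

Put $H_\xi(v)=1+(u_{k^*}-v)_+$. If $P_\xi$ meets $Q$, then $Q$ determines every exponent $u_i\le v$ to within $2$. The remaining exponents with $i\le k^*$ lie in $[v,v+H_\xi(v)]$. By separation, at most $O(H^{k^*})$ boxes meeting $Q$ have $H_\xi(v)\le H$. Hence
$$\sum_{P_\xi\cap Q\ne\emptyset}H_\xi(v)^{-k^*-1}\lesssim1 .$$

Cauchy–Schwarz in (4.1), with Lemma 4.2(a), now gives
$$\begin{aligned}\mathcal E_V(\mu,\psi\circ\Phi)&\lesssim\sum_\xi m_\xi^2\sum_{v\le V}H_\xi(v)^{k^*+1}2^{\chi(v)}e^{C4^{v-\tau}}\\&\lesssim\sum_\xi m_\xi^2\,2^\Lambda\bigl(R+2^{-(1-\vartheta)A}e^{Ct}\bigr).\end{aligned}$$
The two terms come from $v\le\tau$ and $v>\tau$. The polynomial factor is absorbed by the geometric decay of $2^{\chi(v)}$ to the left of $u_{k^*}$.

If $c_1$ is small enough, then $e^{Ct}\lesssim2^{(1-\vartheta)A}R$. So the energy is $O(\sum m_\xi)$, and normalizing $\mu$ proves (b). ∎

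### 4.3. Evaluation of the sums

The zero cone contributes $O(4^{-NV})$ to Lemma 4.3(a) for every $N$, so by (4.3) it can be ignored. Fix a nonzero cone $K$, and put
$$p=p_K=\tfrac12\min_i\Lambda(g_i),\qquad F=\{i:\Lambda(g_i)=2p\}.$$
Then $p\in\mathbb Q+s\mathbb Q$. Also $p>0$: otherwise Lemma 4.3(b), applied to a single point $Vg_i$, would give $\Gamma_V\gtrsim1/V$, contradicting (4.3).

For $i\in F$, define
$$S_i(V)=\sum_{\alpha\in\{0,\dots,V\}^{F\setminus\{i\}}}\frac{T^p}{R}\Big(Vg_i+\sum_{l\in F\setminus\{i\}}\alpha_lg_l\Big).$$

**The order of $S_i$.** Let $j=|F|-1$. Let $F_A$ and $F_B$ be the sets of $l\in F$ with $A(g_l)>0$ and $B(g_l)>0$, respectively. Put
$$T_*=\begin{cases}V,&F_A\ne\emptyset,\\ \log V,&F_A=\emptyset,\ F_B\ne\emptyset,\\ 1,&F_A=F_B=\emptyset.\end{cases}$$
Always $T\lesssim T_*$, and $T\asymp T_*$ when all $\alpha_l\gtrsim V$. There are four cases.

* If $F_B=\emptyset$, then $R=1$ and $S_i\asymp V^jT_*^p$.
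* If $i\in F_B$ or $|F_B|\ge2$, then $\sum1/R\asymp V^{j-1}$. A fixed proportion of this sum comes from points with all $\alpha_l\gtrsim V$, so $S_i\asymp V^{j-1}T_*^p$.
* If $F_B=F_A=\{l\}$ with $l\ne i$, then $T\asymp R\asymp1+\alpha_l$, so $S_i\asymp V^{j-1+p}$.
* If $F_B=\{l\}\ne F_A$ with $l\ne i$, then $R\asymp1+\alpha_l$. Also $T\asymp T_*$ whenever $\alpha_l\ge\sqrt V$ and the other coefficients are $\gtrsim V$. So $S_i\asymp V^{j-1}T_*^p\log V$.

In each case $S_i\asymp V^q(\log V)^r$, with $q$ and $r$ as in the theorem. The order is unchanged if the coefficients $\alpha_l$ are restricted to $[0,cV]$ for a fixed $c>0$.

**Upper bound.** Take $N=p+1$ in the estimate for the boxes of $K$ in Lemma 4.3(a). For $\xi=\sum\alpha_lg_l$, the corresponding term is at most
$$4^{-pV}\,2^{-c\sum_{l\notin F}\alpha_l}\,R^{-1}t^p(1+t/T)^{-p-1}.$$
There are polynomially many terms in $V$, and $T\lesssim V$. Thus the terms with $\tau<V/2$ total $O(4^{-pV}2^{-c'V})$. In each remaining term, the largest coefficient $\alpha_i$ is $\gtrsim V$. The terms for which $i\notin F$ again total $O(4^{-pV}2^{-c'V})$.

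Suppose $i\in F$. Replacing $\alpha_i$ by $V$ changes $R$ and $T$ by bounded factors. As $\alpha_i$ varies, $t$ runs through a geometric progression, so
$$\sum_{\alpha_i}t^p(1+t/T)^{-p-1}\lesssim T^p .$$
Setting the coefficients outside $F$ equal to zero does not increase $R$. It changes $T$ by a factor $O(1+\sum_{l\notin F}\alpha_l)$, which the exponential factor absorbs. Therefore $K$ contributes
$$O\Big(4^{-pV}\sum_{i\in F}S_i(V)\Big).$$

**Lower bound.** Fix $i\in F$ and integers $0\le\alpha_l\le V/(4|F|)$ for $l\in F\setminus\{i\}$. Let $T_0$ be the value of $T$ at $\sum_{l\in F}\alpha_lg_l$ when $\alpha_i=V/2$. Choose the integer $\alpha_i$ so that $t$ is the largest power of $4$ not exceeding $\max(1,c_1T_0)$.

Since $T_0\lesssim V$, we have $V/2\le\alpha_i\le V$ for large $V$. Thus $t\asymp T$ and $1\le t\le\max(1,c_1T)$.

The resulting points are distinct and lie in a fixed lattice in the span of $\{g_l:l\in F\}$. On that span, the map $\xi\mapsto(u_1,\dots,u_{k^*})$ is injective. Indeed, its value determines $\Lambda=2p\tau$, hence $\tau$, hence $u_{k+1}$. So the separation hypothesis of Lemma 4.3(b) holds. Since $2^{-\Lambda}=4^{-pV}t^p$ at these points,
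$$\Gamma_V\gtrsim4^{-pV}S_i(V).$$

It follows that $\Gamma_V$ is comparable to the largest of finitely many functions $4^{-p_KV}V^q(\log V)^r$. None of these functions depends on which multiple $\psi$ of $\varphi$ was chosen. Lemma 4.1 gives the asserted order of $c_n(f)$, with $p=\min_Kp_K$.

**Identification of $p$.** By Lemma 4.2(b), $X_{4^{-V}}$ is covered by $O(V^{k+2})$ sets $\Phi(CP_\xi^+)$ with $\tau=V-O(1)$. Covering each by balls of radius $2^{-u_{k+1}}$ costs $O(2^{-\Lambda})=O(4^{-pV})$ in the definition of $\mathcal M_s$.

By Lemma 4.2(a), $X_{4^{-V}}$ contains $\Phi(P_\xi)$ for $\xi=(V-C)g_i$, where $\Lambda(g_i)=2p$. Since $\chi\le\Lambda$, normalized Lebesgue measure on this box gives mass $O(2^\Lambda\varrho^\kappa)$ to every ball of radius $\varrho$. Hence
$$4^{-pV}\lesssim\mathcal M_s(4^{-V})\lesssim V^{k+2}4^{-pV}.$$
The same argument applies to parameters between $4^{-V-1}$ and $4^{-V}$. This completes the proof of Theorem 1.2. ∎

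For a square matrix polynomial $G$, define $c_n(G)=\min_{\deg P\le n}\|PG-I\|^2$, using the Hilbert–Schmidt norm on coefficients.

**Corollary 4.4.** *Let $f$ and $g$ be stable, with $f$ vanishing somewhere on $\mathbb S$. In $\mathcal H_s$:*

1. *$c_n(f)\asymp\operatorname{cap}_n(Z(f))$ and $c_n(fg)\asymp c_n(f)+c_n(g)$.*
2. *If $\det G=f$, then $c_n(G)\asymp c_n(f)$.*

*Proof.* Theorem 1.2 gives $c_{n-m}(f)\asymp c_n(f)\asymp c_{64m^3n}(f)$, so the first assertion follows from Theorem 1.1. The product formula follows from monotonicity and subadditivity of capacity. If $g$ has no boundary zeros, its contributions are exponentially small.

In (2), the choice $P=\pi\operatorname{adj}G$ gives the upper bound. For the lower bound, choose unit vectors $v(z)\in\ker G(z)$ measurably on $Z(f)$. The functional
$$H\mapsto\int\langle H(z)v(z),v(z)\rangle\,d\mu(z)$$
takes the value $1$ at $I-PG$. On polynomials of degree at most $n'$, its squared norm is
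$$\iint\sum_{l\le n'}a_l\langle z,w\rangle^l\,|\langle v(z),v(w)\rangle|^2\,d\mu\,d\mu .$$
Hence $c_n(G)\ge\operatorname{cap}_{n+\deg G}(Z(f))$. ∎

**Corollary 4.5.** *Let $G$ be the commutative image of a square matrix free polynomial that is nonsingular in the row ball. Then $c_n(G)\lesssim1/n$ in the Drury–Arveson space, whatever the number of atomic factors.*

*Proof.* Each atomic factor has error $O(1/n)$ in the full Fock space by [3, Theorem 1.1]. Passing to commuting variables is multiplicative, and is contractive from that space to $\mathcal H_1$. So the image of each atom has error $O(1/n)$. Apply Corollary 4.4 to the determinants. Those without boundary zeros contribute exponentially small errors. ∎

### 4.4. Remarks and Questions

Write $1-\sqrt{1-\omega}=\sum_{j\ge1}\gamma_j\omega^j$, so that every $\gamma_j>0$. For $l\ge2$ and $z=(z',z_d)$, put
$$f_{d,l}=1-z_d-\sum_{j<l}\gamma_j\omega^j,\qquad\omega=z_1^2+\dots+z_{d-1}^2 .$$
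For $d=2$ this construction is due to Rudin [10, p. 164]; see also [8].

On the closed ball, $|z_d|+\sum_{j<l}\gamma_j|z'|^{2j}<1$ unless $|z_d|=1$. So $(0,\dots,0,1)$ is the only zero there. Near this point the variety is the graph
$$z_d=\sqrt{1-\omega}+\gamma_l\omega^l+O(\omega^{l+1}).$$
Writing $z'=x+iy$, we find on this graph
$$|z|^2-1=|1-\omega|+|z'|^2-1+2\gamma_l\operatorname{Re}\omega^l+O(|\omega|^{l+1})\asymp|y|^2+|x|^{2l}.$$

The map $z'\mapsto[z]$ is a local diffeomorphism into $\mathbb P$, and the rest of $\mathbb P$ is negligible by (4.2). After reflections of the coordinates, Lemma 4.2 therefore holds with the single ray given by $u_i=\tau/l$ for $i<d$ and $u_i=\tau$ for $i\ge d$. For a ray with generator $g$, Section 4.3 gives $c_n\asymp n^{-p}(T^p/R)(Vg)$. In the Drury–Arveson space $k=2$ and $\vartheta=0$, so
$$c_n(f_{d,l})\asymp\begin{cases}n^{-\frac12-\frac1{2l}},&d=2,\\[1mm] \dfrac1{\log n}\Big(\dfrac{\log\log n}n\Big)^{1/l},&d=3,\\[3mm] \Big(\dfrac{\log n}n\Big)^{1/l},&d\ge4.\end{cases}$$

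The case $l=2$, together with the one-variable rate from [4], gives the table in the introduction. Letting $l$ grow shows that for $d\ge3$ there is no uniform positive exponent, even among stable polynomials with one boundary zero. By Corollaries 4.4 and 4.5, no $f_{d,l}$ with $d\ge2$ divides the commutative image of a free polynomial that is nonsingular in the row ball.

The first inequality in Theorem 1.1 extends immediately to several polynomials and their common zero set. Our proof of the second uses the hypersurface structure in Lemma 2.2. We do not know whether it holds for ideals of higher codimension, or for non-square matrix polynomials.
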